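\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A holomorphic compactification of Teichm\"uller space]{On a holomorphic compactification of Teichm\"uller space to which the modular group extends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a hyperbolic Riemann surface of finite area, and let $\beta:T(S)\to\C^n$ be the Bers embedding of its Teichm\"uller space. Kerckhoff and Thurston showed that the closure of $\beta(T(S))$ can depend on the base point and that the modular group need not extend to it.

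We show that one extra coordinate removes both defects. For an explicit bounded holomorphic function $u$, the closure of the image of the embedding $(u,u\beta):T(S)\to\C^{n+1}$ is independent of the base point, and the modular group acts on it by homeomorphisms. The Bers fiber space has a compactification of the same kind. For the twice-punctured torus no extra coordinate is needed: its Teichm\"uller space is a bounded domain in $\C^2$ to whose closure the modular group extends.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Teichm\"uller space}
Write $\Delta$ for the unit disc and $\Delta^*$ for its exterior in $\hat\C$. Let $G$ be a torsion free Fuchsian group such that $S=\Delta/G$ has genus $g$, $p$ punctures and finite area. We put $n=3g-3+p$ and assume $n\ge1$.

Given a Beltrami coefficient $\mu$ for $G$ on $\Delta$ with $\|\mu\|_\infty<1$, let $w^\mu$ be the quasiconformal map of $\hat\C$ which has coefficient $\mu$ on $\Delta$, is conformal on $\Delta^*$, and equals $\zeta+O(1/\zeta)$ at infinity. Two coefficients are identified if their maps agree on $\Delta^*$. The classes $x=[\mu]$ form the {\it Teichm\"uller space} $T(G)=T(S)$, a complex manifold of dimension $n$.

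Let $k$ be a quasiconformal homeomorphism of $\Delta$ for which $G'=kGk^{-1}$ is Fuchsian, and extend $k$ to $\hat\C$ by reflection. If $\mu'$ is the coefficient of $w^\mu\circ k^{-1}$ on $\Delta$, then
$$
k_*:T(G)\to T(G'),\qquad k_*[\mu]=[\mu'],
$$
is biholomorphic. We call it a {\it change of base point}. The maps $k_*$ with $G'=G$ give the action of the modular group $\Mod(S)$. Throughout, a prime marks an object attached to $G'$.

\subsection{Bers fiber space}
The Jordan domain $\Omega_x=w^\mu(\Delta)$ depends only on $x=[\mu]$. By our normalization it lies in $\{|z|\le2\}$. The {\it Bers fiber space} is
$$
F(G)=\{(x,z)\in T(G)\times\C \mid z\in\Omega_x\}.
$$
Fix $z_0\in\Delta$ and remove its image from $S$ to obtain $\dot S$. The {\it Bers isomorphism} $\varphi:F(G)\to T(\dot S)$ sends $([\mu],w^\mu(z_0))$ to the conformal structure which $\mu$ defines on $\dot S$. It is biholomorphic \cite{bers73}.

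For $k$ as above, the map
\begin{equation}\label{eq:h}
h_x=w^{\mu'}\circ k\circ (w^\mu)^{-1}
\end{equation}
sends $\Omega_x$ conformally onto $\Omega'_{k_*x}$ and depends only on $x$ and $k$. We get a biholomorphic map
$$
\hat k:F(G)\to F(G'),\qquad \hat k(x,z)=(k_*x,h_x(z)).
$$
When $G'=G$ and $k(z_0)=z_0$, the isomorphism $\varphi$ turns $\hat k$ into the mapping class of $\dot S$ induced by $k$. Every mapping class fixing the new puncture arises in this way.

\subsection{The Bers embedding}
Let $\beta(x)$ be the Schwarzian derivative of $w^\mu|_{\Delta^*}$. It belongs to the space of bounded holomorphic quadratic differentials for $G$ on $\Delta^*$, which we identify with $\C^n$. The {\it Bers embedding} $\beta$ maps $T(G)$ biholomorphically onto a bounded domain $B\subset\C^n$.

Each $\psi\in\overline B$ determines a Kleinian group $\Gamma_\psi$ isomorphic to $G$ (see \S2). We call $\psi$ a {\it cusp} if $\Gamma_\psi$ has an accidental parabolic element, and {\it cusp-free} otherwise. The closure of $F(G)$ is taken in $\overline B\times\C$.

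\subsection{Main theorem}
The maps $k_*$ and $\varphi$ behave badly at the boundary. Kerckhoff and Thurston \cite{kt} found that a change of base point need not extend continuously to $\overline B$, and that in genus two the action of $\Mod(S)$ does not extend. Zhang \cite{zhang} showed that $\varphi$ does not extend to the closure of $F(G)$.

The known positive results concern part of the boundary, or a different kind of compactification. Bers \cite{bers81} extended the modular group to the quasiconformally rigid points of $\partial B$. For closed $S$, Miyachi and Nogi \cite{mn} extended $\varphi$ to the filling points of the fibers over $T(S)$. Ohshika \cite{ohshika} made the Bers boundary independent of the base point by collapsing each quasiconformal deformation space in it, but for $n\geq 2$ the quotient is not Hausdorff. The modular group does act on the compactifications of Thurston, of Gardiner and Masur, and of Masai \cite{masai}, but these are built in infinite-dimensional spaces, using lengths or volumes.

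It remains to decide whether the discontinuity is a property of the complex manifold $T(S)$ or only of the coordinates. Is there a bounded holomorphic embedding of $T(S)$ in some $\C^N$ such that the modular group extends to the closure, as happens for the automorphisms of a bounded symmetric domain? To our knowledge no such embedding was known for $n\ge2$. We give one with $N=n+1$.

\medskip
{\bf Theorem \ref{main}.}
{\it There is a holomorphic function $u$ on $T(G)$, canonically attached to $G$ and satisfying $0<|u|\le1$, such that
$$
E=(u,u\beta):T(G)\to\C^{n+1}
$$
is a bounded holomorphic embedding, and the closure $X(G)$ of its image has the following properties.
\begin{itemize}
\item[(1)] Every change of base point extends to a homeomorphism $X(G)\to X(G')$. In particular $\Mod(S)$ acts on $X(G)$ by homeomorphisms.
\item[(2)] The image of $E$ is open in $X(G)$. Each point of its complement $\partial X(G)$, other than the origin, has the form $re^{i\theta(\psi)}(1,\psi)$, where $0<r\le1$, $\psi\in\partial B$ is cusp-free, and $\theta(\psi)$ depends only on $\psi$.
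\item[(3)] Every holomorphic map from a disc into $\partial X(G)$ is constant.
\item[(4)] For every holomorphic $f:\Delta\to T(G)$, the map $E\circ f$ has a nonzero radial limit at almost every point of $\partial\Delta$.
\end{itemize}}
\medskip

Thus all the cusps are sent to a single point, the origin. Any other point of $X(G)$ determines a point of $\overline B$. By (4), the limit in $X(G)$ of almost every ray in a Teichm\"uller disc still records its limit in the Bers boundary.

In \S5 we compactify the Bers fiber space in the same way (Theorem \ref{fiber}). For closed $S$, we also extend $\varphi$ to the filling points of the fibers over all cusp-free points of $\partial B$ (Theorem \ref{iso}). In \S6 we use the Bers isomorphism to dispense with the extra coordinate in dimension two.

\medskip
{\bf Theorem \ref{domain}.}
{\it The Teichm\"uller space of the twice-punctured torus is biholomorphic to a bounded domain in $\C^2$ such that every element of the modular group extends to a homeomorphism of its closure.}
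\medskip

We do not know whether a bounded domain in $\C^n$ with this property exists for $n\ge3$. In every dimension there is one for the product $T(S)\times\Delta$ (Corollary \ref{product}).

We now outline the proof of Theorem \ref{main}. A change of base point can be discontinuous only at cusps, so we want $u$ to tend to zero there. Multiplying by a function that is small where another one oscillates is a familiar device in the disc; see Wolff \cite{wolff}. The difficulty is that $u$ becomes a coordinate itself, so its limits must also transform continuously. Yet $u$ cannot be continuous on $\overline B$, because cusps are dense in $\partial B$ \cite{mcmullen}.

We form a Dirichlet series over the simple closed curves of $S$,
$$
Z(x,s)=1+\sum_c\,(1+\ell(c))^{-s}\,t_c(x)^{-1/2},
$$
where $\ell(c)$ is the length of $c$ on $S$, and $t_c$ is a function of the trace of $c$ which vanishes when $c$ is parabolic. We then let $1/u$ be the geometric mean of $Z(x,s)$ over an interval of exponents $s$. The purpose of this mean is the following key lemma.

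\medskip
{\bf Lemma \ref{key}.}
{\it Suppose that $\beta(x_m)\to\psi$ and $\inf_m|u(x_m)|>0$. Then $\psi$ is cusp-free, and for $2n+1<s\le2n+2$ the series $Z(\psi,s)$ converges absolutely and $Z(x_m,s)\to Z(\psi,s)$.}
\medskip

A change of base point alters $\log Z$ by a uniformly bounded amount. By the lemma and dominated convergence, the ratio of the two functions $u$ therefore converges along such sequences, even when $u$ itself does not.

\section{Groups in the closure of the Bers slice}

This section collects the facts about Kleinian groups which we need.

For $\psi\in\overline B$, let $W_\psi$ be the univalent function on $\Delta^*$ with Schwarzian derivative $\psi$ and expansion $\zeta+O(1/\zeta)$. It depends continuously on $\psi$, locally uniformly on $\Delta^*$, and holomorphically along holomorphic families. Put
$$
\rho_\psi(\gamma)=W_\psi\gamma W_\psi^{-1}\quad(\gamma\in G),\qquad
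\Gamma_\psi=\rho_\psi(G),\qquad P_\psi=\hat\C\setminus W_\psi(\Delta^*).
$$
Then $\rho_\psi$ is a discrete faithful representation by M\"obius transformations, and it is continuous in $\psi$. For $\psi=\beta(x)$ we have $P_\psi=\overline{\Omega}_x$.

Let $\mathcal S$ be the set of homotopy classes of essential non-peripheral simple closed curves on $S$. We regard them also as conjugacy classes in $G$, up to inversion.

\begin{thm}[Bers \cite{bers70}, Maskit \cite{maskit}]\label{bm}
A point $\psi\in\overline B$ is a cusp if and only if $\rho_\psi(c)$ is parabolic for some $c\in\mathcal S$. If $\psi\in\partial B$ is cusp-free, then $\Gamma_\psi$ is totally degenerate: its region of discontinuity is $W_\psi(\Delta^*)$ and its limit set is $P_\psi$.
\end{thm}

For a loxodromic or parabolic transformation $\gamma$, set
$$
t(\gamma)=\left(1-\frac{4}{\operatorname{tr}^2\gamma}\right)^{1/2},
$$
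with the principal square root. If $\gamma$ is loxodromic, then $\operatorname{tr}^2\gamma\notin[0,4]$ and hence $\re t(\gamma)>0$. If $\gamma$ is parabolic, then $t(\gamma)=0$. The groups $\Gamma_\psi$ have no elliptic elements, so for $c\in\mathcal S$ the function
$$
t_c(\psi)=t(\rho_\psi(c))
$$
is continuous on $\overline B$ and holomorphic on $B$. At the base point it equals $\tanh(\ell(c)/2)$, where $\ell(c)$ is the hyperbolic length of $c$ on $S$. We write $t_c(x)$ for $t_c(\beta(x))$.

\begin{lem}\label{schwarz}
Let $h$ be a $K$-quasiconformal map of $\hat\C$ which conjugates a loxodromic transformation $\gamma$ to a M\"obius transformation. Then
$$
K^{-1}\le |t(h\gamma h^{-1})|/|t(\gamma)|\le K .
$$
\end{lem}

\begin{proof}
We may assume $K>1$. Let $\nu$ be the Beltrami coefficient of $h$ and put $\kappa=(K-1)/(K+1)$. For $\lambda\in\Delta$, let $h_\lambda$ be the normalized solution for $\lambda\nu/\kappa$. Each $h_\lambda\gamma h_\lambda^{-1}$ is loxodromic, so $\lambda\mapsto t(h_\lambda\gamma h_\lambda^{-1})$ is a holomorphic map into the right half-plane. By the Schwarz lemma, its values at $0$ and $\kappa$ are at distance at most $\log K$ in the metric $|dt|/\re t$. This metric dominates $|dt|/|t|$.
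\end{proof}

Finally, the number of $c\in\mathcal S$ with $\ell(c)\le L$ is $O(L^{2n})$; see \cite{mirzakhani}. Hence
\begin{equation}\label{eq:count}
\sum_{c\in\mathcal S}(1+\ell(c))^{-s}<\infty\qquad(s>2n).
\end{equation}

\section{Bers and Sullivan's work}

\subsection{Rigidity}
The following theorem is our source of continuity.

\begin{thm}[Sullivan \cite{sullivan}]\label{sul}
Let $\Gamma$ be a finitely generated Kleinian group. A quasiconformal map of $\hat\C$ which conjugates $\Gamma$ to a Kleinian group, and is conformal on the region of discontinuity of $\Gamma$, is a M\"obius transformation.
\end{thm}

\subsection{Change of base point at cusp-free points}
Let $k$ be $K$-quasiconformal, with $G'=kGk^{-1}$. The map $h_x$ of \eqref{eq:h} is conformal on $\Omega_x$ and satisfies
\begin{equation}\label{eq:conj}
h_x\circ W_{\beta(x)}=W'_{\beta'(k_*x)}\circ k\quad\text{on }\Delta^*.
\end{equation}
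As $\partial\Omega_x$ has zero area, $h_x$ is $K$-quasiconformal {\it for every} $x$. It conjugates $\rho_{\beta(x)}(\gamma)$ to $\rho'_{\beta'(k_*x)}(k\gamma k^{-1})$.

The next lemma is essentially in Bers \cite{bers81}. We prove it because we also need the convergence of the maps $h_x$.

\begin{lem}\label{base}
If $\beta(x_m)$ converges to a cusp-free point $\psi$, then $\beta'(k_*x_m)$ converges, and $h_{x_m}$ converges uniformly on $\hat\C$.
\end{lem}

\begin{proof}
Every subsequence has a further subsequence along which $\beta'(k_*x_m)$ tends to some $\psi'$. By \eqref{eq:conj}, the maps $h_{x_m}$ then send triples converging to three distinct points to triples converging to three distinct points. Passing to a subsequence again, they converge uniformly to a quasiconformal map $h$. It satisfies $h\circ W_\psi=W'_{\psi'}\circ k$ and conjugates $\Gamma_\psi$ to $\Gamma'_{\psi'}$. We must show that the pair $(\psi',h)$ is unique.

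If $\psi=\beta(x)\in B$, then $x_m\to x$ and $\psi'=\beta'(k_*x)$. The map $h$ agrees with $h_x$ outside $\Omega_x$ and is conformal on $\Omega_x$, so $h=h_x$.

Let $\psi\in\partial B$, and let $(\psi'',\tilde h)$ be a second limit. By Theorem \ref{bm}, the region of discontinuity of $\Gamma'_{\psi'}$ is $h(W_\psi(\Delta^*))=W'_{\psi'}(\Delta^*)$. There $\tilde h\circ h^{-1}$ equals the conformal map $W'_{\psi''}\circ(W'_{\psi'})^{-1}$. By Theorem \ref{sul}, $\tilde h\circ h^{-1}$ is a M\"obius transformation. It is $z+O(1/z)$ at infinity, so it is the identity. Thus $\tilde h=h$ and $\psi''=\psi'$.
\end{proof}

\section{Main Theorem}

Put $a=2n+1$. For $x\in T(G)$ and $s\in[a,a+1]$, define
$$
Z(x,s)=1+\sum_{c\in\mathcal S}\frac{t_c(x)^{-1/2}}{(1+\ell(c))^{s}},\qquad
M(x,s)=1+\sum_{c\in\mathcal S}\frac{|t_c(x)|^{-1/2}}{(1+\ell(c))^{s}} .
$$
The same formulas define $Z(\psi,s)$ for a cusp-free $\psi\in\overline B$, whenever the series converges.

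On a compact subset of $T(G)$ we can choose the maps $w^\mu$ to be $K$-quasiconformal with a common $K$. Lemma \ref{schwarz} then gives $|t_c(x)|\ge K^{-1}\tanh(\ell(c)/2)$, which is bounded below independently of $c$. By \eqref{eq:count}, both series converge locally uniformly in $x$ and uniformly in $s$. Every term of $Z$ has argument in $(-\pi/4,\pi/4)$, and so
\begin{equation}\label{eq:sector}
\re Z\ge1,\qquad |\arg Z|<\frac\pi4,\qquad \frac{M}{\sqrt2}\le|Z|\le M .
\end{equation}
We define
\begin{equation}\label{eq:u}
u(x)=\exp\left(-\int_a^{a+1}\log Z(x,s)\,ds\right).
\end{equation}
This function is holomorphic, and $0<|u|\le1$.

\begin{thm}\label{main}
With $u$ given by \eqref{eq:u}, the map $E=(u,u\beta)$ is a bounded holomorphic embedding of $T(G)$ in $\C^{n+1}$, and the closure $X(G)$ of its image has the properties {\rm(1)--(4)} listed in \S1.4.
\end{thm}

The proof rests on two lemmas.

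\begin{lem}\label{key}
Suppose that $\beta(x_m)\to\psi$ and $\inf_m|u(x_m)|>0$. Then $\psi$ is cusp-free, and for $a<s\le a+1$ the series $Z(\psi,s)$ converges absolutely and $Z(x_m,s)\to Z(\psi,s)$.
\end{lem}

\begin{proof}
Let $|u(x_m)|\ge\varepsilon>0$. The function $\log M(x_m,s)$ is nonnegative and decreasing in $s$. By \eqref{eq:sector},
$$
(s-a)\log M(x_m,s)\le\int_a^{a+1}\log M(x_m,\sigma)\,d\sigma\le\log\frac{\sqrt2}{\varepsilon}.
$$
So for each $s\in(a,a+1]$ there is a constant $C(s)$ with $M(x_m,s)\le C(s)$ for all $m$. In particular $t_c(\psi)\ne0$ for every $c$, and $\psi$ is cusp-free by Theorem \ref{bm}.

Each term of $Z(x_m,s)$ now converges to the corresponding term of $Z(\psi,s)$. Choose $\sigma$ with $a<\sigma<s$. Then
$$
\sum_{\ell(c)>L}\frac{|t_c(x_m)|^{-1/2}}{(1+\ell(c))^{s}}\le(1+L)^{\sigma-s}\,C(\sigma),
$$
which tends to $0$ as $L\to\infty$, uniformly in $m$. Only finitely many curves have $\ell(c)\le L$, and the lemma follows.
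\end{proof}

\begin{lem}\label{ratio}
Let $k_*:T(G)\to T(G')$ be a change of base point, and put $q(x)=u'(k_*x)/u(x)$.
\begin{itemize}
\item[(i)] The function $|q|$ is bounded above and below by positive constants.
\item[(ii)] If $\beta(x_m)$ converges and $\inf_m|u(x_m)|>0$, then $q(x_m)$ and $\beta'(k_*x_m)$ converge, and $h_{x_m}$ converges uniformly.
\end{itemize}
\end{lem}

\begin{proof}
Let $k$ be $K$-quasiconformal. It induces a bijection $c\mapsto c'$ from $\mathcal S$ to $\mathcal S'$, which changes hyperbolic lengths by a factor of at most $K$. By Lemma \ref{schwarz} applied to $h_x$, the ratio $|t'_{c'}(k_*x)|/|t_c(x)|$ lies in $[K^{-1},K]$. Comparing the series term by term gives
$$
K^{-a-2}\le M'(k_*x,s)/M(x,s)\le K^{a+2}.
$$
Together with \eqref{eq:sector}, this yields a constant $C$ such that
\begin{equation}\label{eq:dom}
|\log Z(x,s)-\log Z'(k_*x,s)|\le C
\end{equation}
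for all $x\in T(G)$ and $s\in[a,a+1]$. Since
\begin{equation}\label{eq:q}
q(x)=\exp\int_a^{a+1}\bigl(\log Z(x,s)-\log Z'(k_*x,s)\bigr)\,ds,
\end{equation}
we obtain (i).

In the situation of (ii), the limit of $\beta(x_m)$ is cusp-free by Lemma \ref{key}. Lemma \ref{base} gives the convergence of $\beta'(k_*x_m)$ and $h_{x_m}$. By (i), $\inf_m|u'(k_*x_m)|>0$, so Lemma \ref{key} also applies to the sequence $k_*x_m$ in $T(G')$. Hence the integrand in \eqref{eq:q} converges along $x_m$ for every $s>a$. By \eqref{eq:dom} and dominated convergence, $q(x_m)$ converges.
\end{proof}

We shall use an elementary criterion several times. A map from a bounded set $Y\subset\C^N$ to a Euclidean space extends continuously to $\overline Y$ if it takes every sequence of $Y$ that converges in $\C^N$ to a convergent sequence. Indeed, interlacing two sequences shows that the limit of the images depends only on the limit point.

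\begin{proof}[Proof of Theorem \ref{main}]
The map $E$ is bounded, and $\beta$ is recovered from it by dividing by the first coordinate. So $E$ is a holomorphic embedding. Note that $|u|\le\|E\|\le C|u|$ for a constant $C$.

(1) Suppose that $E(x_m)$ converges. If the limit is the origin, then $u(x_m)\to0$, and $E'(k_*x_m)\to0$ by Lemma \ref{ratio}(i). Otherwise $u(x_m)$ has a nonzero limit and $\beta(x_m)$ converges. By Lemma \ref{ratio}(ii),
$$
E'(k_*x_m)=q(x_m)\,u(x_m)\,\bigl(1,\beta'(k_*x_m)\bigr)
$$
converges. Thus $k_*$ extends continuously to $X(G)$. The same holds for $(k^{-1})_*$, and by density the two extensions are inverse to each other.

(2) A nonzero point of $X(G)$ is a limit $b\,(1,\psi)$ of points $E(x_m)$, where $u(x_m)\to b\neq0$ and $\beta(x_m)\to\psi$. If $\psi=\beta(x)\in B$, then $x_m\to x$ and the point is $E(x)$. So the image of $E$ is the subset of $X(G)$ where $b\ne0$ and $\psi\in B$, which is open. In all cases $\psi$ is cusp-free, by Lemma \ref{key}. The same lemma, \eqref{eq:sector} and dominated convergence show that $b=|b|e^{i\theta(\psi)}$ with
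$$
\theta(\psi)=-\int_a^{a+1}\arg Z(\psi,s)\,ds .
$$

(3) Let $f:\Delta\to\partial X(G)$ be holomorphic and not identically $0$. On a smaller disc we can write $f(\lambda)=b(\lambda)(1,\psi(\lambda))$, with $b$ zero-free and $\psi$ holomorphic. By (2), each $\psi(\lambda)$ is a cusp-free point of $\partial B$.

Fix $\lambda_0$ in this disc. The maps $W_{\psi(\lambda)}\circ W_{\psi(\lambda_0)}^{-1}$ form a holomorphic motion of the region of discontinuity of $\Gamma_{\psi(\lambda_0)}$, which is dense in $\hat\C$. By the $\lambda$-lemma \cite{mss} they extend to quasiconformal maps of $\hat\C$, and these conjugate $\Gamma_{\psi(\lambda_0)}$ to $\Gamma_{\psi(\lambda)}$. Theorem \ref{sul} and the normalization at infinity show that they are the identity. So $\psi$ is constant. By (2), $b$ has constant argument, and therefore $f$ is constant.

(4) The components of $E\circ f$ are bounded holomorphic functions, so they have radial limits almost everywhere. The first one is not identically zero. By the theorem of F.~and M.~Riesz, its radial limits are nonzero almost everywhere.
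\end{proof}

\begin{cor}\label{product}
The product $T(S)\times\Delta$ is biholomorphic to a bounded domain in $\C^{n+1}$ such that the action of $\Mod(S)$ on the first factor extends continuously to the closure.
\end{cor}

\begin{proof}
The map $(x,\lambda)\mapsto(2+\lambda)E(x)$ is bounded, holomorphic and injective. Hence it is biholomorphic onto a bounded domain. A modular transformation $k_*$ takes $(2+\lambda)E(x)$ to $(2+\lambda)u(x)\,q(x)\,(1,\beta(k_*x))$. By Lemma \ref{ratio}, convergent sequences go to convergent sequences, exactly as in the proof of (1).
\end{proof}

\section{The Bers fiber space}

\subsection{Compactification of $F(G)$}
Consider the bounded holomorphic embedding
$$
\hat E:F(G)\to\C^{n+2},\qquad \hat E(x,z)=u(x)\,(1,\beta(x),z),
$$
and let $\hat X(G)$ be the closure of its image. Through $\varphi$, this is a compactification of $T(\dot S)$.

\begin{thm}\label{fiber}
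Every map $\hat k$ extends to a homeomorphism $\hat X(G)\to\hat X(G')$. In particular, the group of mapping classes of $\dot S$ fixing the new puncture acts on $\hat X(G)$ by homeomorphisms.

The forgetful map $T(\dot S)\to T(S)$ extends to a continuous equivariant surjection $\hat X(G)\to X(G)$. Its fiber over the origin is a point, and its fiber over $b\,(1,\psi)\neq0$ is $\{b\,(1,\psi,z)\mid z\in P_\psi\}$.
\end{thm}

\begin{proof}
Suppose that $\hat E(x_m,z_m)$ converges. If the limit is the origin, then $u(x_m)\to0$, and the images under $\hat k$ tend to the origin by Lemma \ref{ratio}(i). Otherwise $u(x_m)$ has a nonzero limit, and $\beta(x_m)$ and $z_m$ converge. By Lemma \ref{ratio}(ii), so do $u'(k_*x_m)$, $\beta'(k_*x_m)$ and $h_{x_m}(z_m)$. This gives a continuous extension of $\hat k$, and $k^{-1}$ gives its inverse.

The forgetful map extends by omitting the last coordinate, and equivariance passes to the closure. The fiber over the origin is a point because $|z|\le2$.

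Let $E(x_m)\to b\,(1,\psi)\ne0$. A compact subset of $W_\psi(\Delta^*)$ lies in $W_{\beta(x_m)}(\Delta^*)$ for large $m$. So every limit of points $z_m\in\Omega_{x_m}$ lies in $P_\psi$. Conversely, every point of $P_\psi$ is such a limit. This is clear if $\psi\in B$. If $\psi\in\partial B$, then $P_\psi$ is the limit set of $\Gamma_\psi$. Fixed points of loxodromic elements $\rho_\psi(\gamma)$ are dense in it, and they are limits of fixed points of $\rho_{\beta(x_m)}(\gamma)$, which lie on $\partial\Omega_{x_m}$.
\end{proof}

\subsection{Extendibility of $\varphi$}
In this subsection $S$ is closed. Let $\dot\beta$ be a Bers embedding of $T(\dot S)$.

A point $\xi\in\partial\Delta$ is {\it filling} if every geodesic ray ending at $\xi$ projects to a ray which meets all simple closed geodesics of $S$. Let $\A$ be the set of filling points. Its complement is the union of the limit sets of the subgroups of $G$ that stabilize a lift of a component of $S\setminus c$, for $c\in\mathcal S$. These are countably many finitely generated Fuchsian groups of the second kind. So $\A$ has full Lebesgue measure, and this remains true after any quasiconformal change of the Fuchsian group.

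We use three known results.

\begin{itemize}
\item[(a)] (Miyachi and Nogi \cite[Theorem 4.1 and its proof]{mn}.) There is a continuous map $e$ from $\A$ to the Bers boundary of $T(\dot S)$ with the following property. For each $x=[\mu]$ and $\xi\in\A$, the point $\dot\beta(\varphi(x,z))$ tends to $e(\xi)$ as $z\in\Omega_x$ tends to $w^\mu(\xi)$. The group $e(\xi)$ is determined by its ending lamination, which is the image of $\xi$ under the universal Cannon--Thurston map of Leininger, Mj and Schleimer.

\item[(b)] (Leininger, Mj and Schleimer \cite[Theorem 1.1]{lms}.) The universal Cannon--Thurston map identifies the ends of each leaf, and the vertices of each complementary polygon, of the lift of any ending lamination on $S$. All such points lie in $\A$.

\item[(c)] (Mj \cite{mj1,mj2}, Mj and Series \cite[Theorem A]{ms}.) Let $\psi\in\partial B$ be cusp-free. Then $W_\psi$ extends continuously to $\partial\Delta$. It identifies two distinct points exactly when they are the ends of a leaf, or vertices of a complementary polygon, of the lifted ending lamination of $\Gamma_\psi$. If $\beta(x_m)\to\psi$, then $W_{\beta(x_m)}\to W_\psi$ uniformly on $\partial\Delta$. (The strong convergence assumed in \cite{ms} holds by \cite{ac}, since the limit has no parabolics and has nonempty region of discontinuity.)
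\end{itemize}

For $\psi\in B$, the map $W_\psi$ is injective on $\partial\Delta$, and the uniform convergence in (c) is standard. The next theorem is that of Miyachi and Nogi when $\psi\in B$. It applies to every fiber of $\hat X(G)$ except the one over the origin.

\begin{thm}\label{iso}
Let $S$ be closed. For every cusp-free $\psi\in\overline B$ and every $\xi\in\A$, the map $\dot\beta\circ\varphi$ extends continuously to the point $(\psi,W_\psi(\xi))$ of the closure of $F(G)$, with value $e(\xi)$.
\end{thm}

\begin{proof}
Let $\omega_{x,z}$ be the harmonic measure of $\Omega_x$ at $z$, pulled back to $\partial\Delta$ by $W_{\beta(x)}$. It gives full measure to $\A$. The map $z\mapsto\dot\beta(\varphi(x,z))$ is bounded and holomorphic, so by (a) it is the Poisson integral
\begin{equation}\label{eq:poisson}
\dot\beta(\varphi(x,z))=\int_{\A}e\,d\omega_{x,z}.
\end{equation}

Put $z_\infty=W_\psi(\xi)$, and let $Q\subset\partial\Delta$ be its preimage under $W_\psi$. By (a), (b) and (c), $Q$ is contained in $\A$ and $e=e(\xi)$ on $Q$. Given $\varepsilon>0$, choose an open neighborhood $N$ of $Q$ in $\partial\Delta$ such that $\|e-e(\xi)\|<\varepsilon$ on $N\cap\A$.

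Let $(x_m,z_m)\in F(G)$ with $\beta(x_m)\to\psi$ and $z_m\to z_\infty$. By uniform convergence on $\partial\Delta$, the distance $d_m$ from $z_m$ to $\partial\Omega_{x_m}$ tends to $0$. For the same reason, there is $r>0$ such that $W_{\beta(x_m)}(\partial\Delta\setminus N)$ is at distance at least $r$ from $z_m$ for large $m$. Beurling's estimate for harmonic measure in simply connected domains (see \cite{gm}) gives
$$
\omega_{x_m,z_m}(\partial\Delta\setminus N)\le C\sqrt{d_m/r}\to0 .
$$
Since $e$ is bounded, \eqref{eq:poisson} shows that $\limsup_m\|\dot\beta(\varphi(x_m,z_m))-e(\xi)\|\le\varepsilon$.
\end{proof}

\section{The twice-punctured torus}

Now let $S$ be a once-punctured torus, so that $\dot S$ is a twice-punctured torus. We identify $T(S)$ with a unit disc $\D$ by $\zeta=(\tau-i)/(\tau+i)$, where $\tau$ is the modulus of the torus. The modular group acts on $\overline\D$ by the M\"obius transformations coming from $\mathrm{SL}_2(\mathbb Z)$. It permutes the {\it rational points}
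$$
\eta=\frac{j-il}{j+il}\in\partial\D\qquad(j,l\text{ coprime integers}).
$$
By Minsky \cite[Theorem B]{minsky}, $\beta$ extends continuously to $\overline\D$ and takes irrational points of $\partial\D$ to cusp-free points.

The idea is to replace the pair $(u,\beta)$ by a single univalent function. Give the rational point $\eta$ the weight $m_\eta=C(j^2+l^2)^{-2}$, with $C$ chosen so that $\sum m_\eta=1$. For a modular transformation $\gamma$ we have
\begin{equation}\label{eq:J}
m_{\gamma\eta}=J(\eta)\,m_\eta ,
\end{equation}
where $J$ is a positive continuous function on $\partial\D$. Indeed, the ratio of the weights is the square of a quotient of two positive definite quadratic forms in $(j,l)$. Define
$$
L(\zeta,\eta)=-\log(1-\zeta/\eta),\qquad V(\zeta)=2\sum_\eta m_\eta L(\zeta,\eta),\qquad v=e^{-V},\qquad f=\frac{\zeta}{v}.
$$
Here $\re L\ge-\log2$ and $|\im L|<\pi/2$, so $|v|\le4$. Moreover $f(0)=0$, $f'(0)=1$, and
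$$
\frac{\zeta f'(\zeta)}{f(\zeta)}=\sum_\eta m_\eta\frac{\eta+\zeta}{\eta-\zeta}
$$
has positive real part. By the classical criterion for starlike functions, $f$ is univalent on $\D$.

\begin{lem}\label{star}
Let $\gamma$ be a modular transformation and let $\{\zeta_m\}$ be a sequence in $\D$.
\begin{itemize}
\item[(i)] If $v(\zeta_m)\to0$, then $v(\gamma\zeta_m)\to0$.
\item[(ii)] If $f(\zeta_m)$ converges in $\C$, then $\zeta_m$ converges to a point of $\overline\D$ which is not a rational point of $\partial\D$, and both $V(\zeta_m)$ and $V(\gamma\zeta_m)$ converge in $\C$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\gamma(\zeta)=(\alpha\zeta+\delta)/(\bar\delta\zeta+\bar\alpha)$ with $|\alpha|^2-|\delta|^2=1$. Then
$$
\frac{1-\zeta/\eta}{1-\gamma\zeta/\gamma\eta}=(\alpha+\delta/\eta)(\bar\alpha+\bar\delta\zeta).
$$
It follows that $L(\gamma\zeta,\gamma\eta)-L(\zeta,\eta)$ extends continuously to $\overline\D\times\partial\D$. By \eqref{eq:J},
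\begin{equation}\label{eq:V}
V(\gamma\zeta)=2\sum_\eta m_\eta J(\eta)L(\zeta,\eta)+R(\zeta),
\end{equation}
with $R$ continuous on $\overline\D$. As $\re L+\log2\ge0$ and $\min J>0$, we see that $\re V(\zeta_m)\to\infty$ implies $\re V(\gamma\zeta_m)\to\infty$. This is (i).

Part (ii) is clear if the limit of $f(\zeta_m)$ lies in $f(\D)$. Otherwise $|\zeta_m|\to1$, the limit is not zero, and $\re V(\zeta_m)=\log|f(\zeta_m)/\zeta_m|$ converges. Hence
\begin{equation}\label{eq:bdd}
\sup_m\sum_\eta m_\eta|L(\zeta_m,\eta)|<\infty .
\end{equation}
In particular, no rational point is an accumulation point of $\{\zeta_m\}$.

Let $e^{i\theta}$ be an accumulation point, and write $\eta=e^{i\theta_\eta}$, with all angles in $[0,2\pi)$. We have $-\arg(1-e^{iy})=(\pi-y)/2$ for $0<y<2\pi$. So, along a subsequence tending to $e^{i\theta}$, dominated convergence gives
$$
\im V(\zeta_m)\to\pi-\theta+\sum_\eta m_\eta\theta_\eta-2\pi\sum_{\theta_\eta>\theta}m_\eta .
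$$
The limit of $f(\zeta_m)$ therefore has argument
$$
\text{const}-2\pi\sum_{\theta_\eta>\theta}m_\eta \pmod{2\pi}.
$$
Every arc contains rational points, so this value determines the irrational point $e^{i\theta}$. Thus $\zeta_m$ converges to a single point $\xi$. Then $\im V(\zeta_m)$ converges, and so does $V(\zeta_m)$.

Finally, \eqref{eq:V} gives
$$
V(\gamma\zeta_m)=J(\xi)V(\zeta_m)+2\sum_\eta m_\eta\bigl(J(\eta)-J(\xi)\bigr)L(\zeta_m,\eta)+R(\zeta_m).
$$
By \eqref{eq:bdd} and the continuity of $J$, the terms with $\eta$ in a small arc around $\xi$ contribute an amount which is small uniformly in $m$. Outside that arc, $L(\zeta_m,\eta)$ converges uniformly in $\eta$. Hence $V(\gamma\zeta_m)$ is a Cauchy sequence.
\end{proof}

\begin{thm}\label{domain}
The Teichm\"uller space of the twice-punctured torus is biholomorphic to a bounded domain in $\C^2$ such that every element of the modular group extends to a homeomorphism of its closure.
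\end{thm}

\begin{proof}
Identify $T(\dot S)$ with $F(G)$ by the Bers isomorphism, and define
$$
\Psi(\zeta,z)=(z+3)\bigl(v(\zeta)^2,\ \zeta\,v(\zeta)\bigr).
$$
Since $1\le|z+3|\le5$, we have $|v|^2\le\|\Psi\|\le C|v|$. The quotient of the second coordinate by the first is $f(\zeta)$. It determines $\zeta$, and the first coordinate then determines $z$. So $\Psi$ is injective, and it is biholomorphic onto a bounded domain in $\C^2$.

The elliptic involution exchanging the two punctures acts trivially on $T(\dot S)$. Every element of $\Mod(\dot S)$ therefore acts as one fixing both punctures, that is, as a map
$$
\hat k(\zeta,z)=(\gamma\zeta,h_\zeta(z)),\qquad \gamma=k_*.
$$

Suppose that $\Psi(\zeta_m,z_m)$ converges. If the limit is the origin, then $v(\zeta_m)\to0$. By Lemma \ref{star}(i), $\Psi(\hat k(\zeta_m,z_m))\to0$.

Otherwise $|v(\zeta_m)|$ is bounded below. The first coordinate then has a nonzero limit, so $f(\zeta_m)$ converges in $\C$. By Lemma \ref{star}(ii), the sequences $\zeta_m$, $v(\zeta_m)$ and $v(\gamma\zeta_m)$ converge. Consequently $z_m$ converges as well. The limit of $\zeta_m$ is not a rational point of $\partial\D$, so $\beta(\zeta_m)$ tends to a cusp-free point by Minsky's theorem. By Lemma \ref{base}, $h_{\zeta_m}(z_m)$ converges. Thus $\Psi(\hat k(\zeta_m,z_m))$ converges in this case too.

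We conclude that $\hat k$ extends continuously to the closure of $\Psi(F(G))$. So does $\hat k^{-1}$, and the extension is therefore a homeomorphism.
\end{proof}

\end{document}
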